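\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cond}{\overset{d}{\to}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cspace}{C([0,1])}
\newcommand{\norm}[1]{\lVert #1\rVert_{\infty}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathbb B}
\newcommand{\UU}{\mathbb U}
\newcommand{\YY}{\mathbb Y}
\newcommand{\hk}{\widehat k_n}
\newcommand{\hd}{\widehat d_n}
\newcommand{\hV}{\widehat V_n}
\newcommand{\htau}{\widehat\tau_n}

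\begin{document}
\title{A short proof of the selfnormalized limit theorem for relevant
changes in the supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Bastian (2026), which states that
a selfnormalized test built from a bias-corrected soft maximum is
asymptotically exact for relevant changes in the supremum norm. Centering the
data according to the estimated break makes the statistic an exact function of
that break and of one partial-sum path, so no comparison with an oracle
statistic is needed. A single integral identity for near-extremal sets gives
both the order of the bias and the limit of the derivative, for isolated
extrema and plateaus alike. The argument uses no second derivative of the soft
maximum and no series expansion under an integral. It also covers the case of
no change, for which we show that the limiting Brownian motion must not be the
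zero process.
\end{abstract}

\section{Introduction}

The limit law of an average of dependent observations involves a long-run
variance, and estimating it means choosing a bandwidth. Selfnormalization
\citep{lobato,shao} avoids this choice by dividing by a functional of the
partial sums that carries the same unknown scale. \citet{shaozhang} adapted
the idea to change point tests, \citet{dkv} applied it to relevant hypotheses
for functional time series in $L^2$, and \citet{zhangshao} combined it with
sample splitting to test hypotheses on functional parameters.

Relevant changes in the supremum norm were studied by \citet{dka}, who
calibrate their test by a bootstrap. This norm is in general only
directionally differentiable \citep{ccr}, so the limit need not have a single
scale that a normalizer could cancel. \citet{bastian} overcame the obstacle by
replacing the norm with the soft maximum
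\[
 \Psi_\beta(f)=\frac1\beta\log\int_0^1\{e^{\beta f(t)}+e^{-\beta f(t)}\}\,dt,
\]
and by combining three values of $\beta$, in the manner of \citet{ss}, to
remove the smoothing bias. His main result, Theorem~2.7 of that paper, says
that the resulting statistic has a limit depending only on the break fraction,
and that the test is consistent and asymptotically exact.

The aim of this note is to prove that theorem more simply. The original proof,
the only one we know of, bounds the second derivative of $\Psi_\beta$ and then
compares the contrast and the normalizer, term by term, with oracle versions
computed at the true break. It finds the limit of the oracle statistic through
the Banach--Alaoglu theorem and expands the bias separately for each extremal
geometry. We need none of these steps.

Several of our ingredients are borrowed. \citet{bastian} already writes the
derivative of $\Psi_\beta$ as an average under a Gibbs measure, and treats
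plateaus through the volume of near-extremal sets. His Remark~2.6 notes that
this volume also describes the bias at isolated extrema up to $o(\beta^{-1})$,
an error too large for the theorem. Obtaining Laplace asymptotics from
integrals over sublevel sets is classical \citep[see][]{fs,kirwin}, and weak
limits of Gibbs measures were studied by \citet{hwang}. \citet{wcas} control
the bias of a related smoother by a margin condition. Proving a delta method
through an almost sure representation is also standard \citep[see][]{gill}.

The simplification comes from three observations.
\begin{enumerate}[label=(\roman*)]
\item The error in the estimated break can be absorbed into the noise. The
estimated break is then the true break of a model with slightly different
errors, and the statistic has an exact formula in terms of their partial sums.
\item Moving the contrast by $O(n^{-1/2})$ multiplies the Gibbs measure by a
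density that tends uniformly to one. This handles the numerator and the
normalizer together.
\item At a nondegenerate extremum, the cubic Taylor term shifts the
near-extremal interval but, to leading order, does not change its length. The
volume argument is therefore accurate enough for both geometries, and it
yields the limit of the derivative as well.
\end{enumerate}
The proof is self-contained. In particular it covers three points that are
only outlined or asserted in the original: the error bound at isolated
extrema, the limit of the derivative, and the case of no change.

\section{Methodology}

The model and the test are those of \citet{bastian}. We observe random
elements of $\Cspace$,
\[
 X_i=\mu_1+\epsilon_i\quad(1\le i\le k_0),\qquad
 X_i=\mu_2+\epsilon_i\quad(k_0<i\le n),
\]
with centered errors, $k_0=\floor{n\tau_0}$ and $\tau_0\in(0,1)$. Put
$d=\mu_1-\mu_2$ and $M=\norm d$. For a threshold $\Delta>0$, the null
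hypothesis is $M\le\Delta$ and the alternative is $M>\Delta$.

Let $S(k)=X_1+\dots+X_k$ and $S(0)=0$, interpolated linearly between integers.
Let $\htau$ maximize $\norm{S(nr)-rS(n)}$ over $r\in[1/n,1-1/n]$, and put
$\hk=\floor{n\htau}$. The estimated contrast and the bridges on the two sides
of $\hk$ are
\begin{align*}
 \hd&=\frac{S(\hk)}{\hk}-\frac{S(n)-S(\hk)}{n-\hk},\\
 B_q^L&=S(q)-\frac q{\hk}S(\hk), &&1\le q\le\hk,\\
 B_q^R&=S(n)-S(q-1)-\frac{n-q+1}{n-\hk}\{S(n)-S(\hk)\}, &&\hk<q\le n.
\end{align*}

To treat maxima and minima together, let $K=[0,1]\times\{-1,1\}$, let
$\lambda$ be Lebesgue measure on each of its two components, and write
$\bar f(t,s)=sf(t)$ for $f\in\Cspace$. Then
$\Psi_\beta(f)=\beta^{-1}\log\int_Ke^{\beta\bar f}d\lambda$. The Gibbs measure
$\nu_{\beta,f}$ is the probability measure on $K$ proportional to
$e^{\beta\bar f}d\lambda$. Differentiating under the integral gives
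\[
 D\Psi_{\beta,f}(h):=\frac{\partial}{\partial x}\Psi_\beta(f+xh)\Big|_{x=0}
 =\int_K\bar h\,d\nu_{\beta,f}.
\]
Fix levels $c_1,\dots,c_p>0$ with $c_1=1$ and real weights $a_1,\dots,a_p$
with $\sum_ia_i=1$, and set
\[
 \LL_\beta=\sum_{i=1}^pa_i\Psi_{c_i\beta},\qquad
 D\LL_{\beta,f}=\sum_{i=1}^pa_iD\Psi_{c_i\beta,f}.
\]
Since the Gibbs measures have mass one,
\begin{equation}\label{eq:bound}
 |D\LL_{\beta,f}(h)|\le A\norm h,\qquad A:=\sum_i|a_i|.
\end{equation}
For a smoothing sequence $\beta_n$, the normalizer and the statistic are
\begin{gather*}
 \hV=\frac1{\hk(n-\hk)}\Bigg[\sum_{q=1}^{\hk}\{D\LL_{\beta_n,\hd}(B_q^L)\}^2
 +\sum_{q=\hk+1}^n\{D\LL_{\beta_n,\hd}(B_q^R)\}^2\Bigg],\\
 T_n(x)=\frac{\sqrt n\{\LL_{\beta_n}(\hd)-x\}}{\hV^{1/2}}.
\end{gather*}
If $\hV=0$, the ratio is $+\infty$, $0$ or $-\infty$ according to the sign of
its numerator.

\begin{assumptions}\label{ass}\leavevmode
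\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=3.2em]
\item Let $\UU_n$ interpolate the values
$\UU_n(k/n)=n^{-1/2}\sum_{i\le k}\epsilon_i$ linearly. Then $\UU_n\cond\BB$ in
$C([0,1];\Cspace)$, for a centered $\Cspace$-valued Brownian motion
$\BB\not\equiv0$.
\item If $M>0$, then $\hk-k_0=o_p(\sqrt n)$.
\item $\beta_n\to\infty$ and $\beta_n/\sqrt n\to0$.
\item If $M>0$, then $\liminf_n\E\{D\Psi_{\beta_n,d}(\BB(1))^2\}>0$.
\end{enumerate}
\end{assumptions}

These are Assumptions~2.1 of \citet{bastian}, except that we say explicitly
that the Brownian motion is not the zero process. For $M>0$ this follows from
(A4), and for $M=0$ the theorem is false without it; see
Remark~\ref{rem}(2). As $\BB(1)$ is Gaussian, $\E\norm{\BB(1)}^2<\infty$.

Let a standard normal variable $Z$ and standard Brownian bridges
$\BB_1^0,\BB_2^0$ be independent. For $\tau\in[0,1]$ put
\[
 H_\tau=\Big\{\tau^2\int_0^1\BB_1^0(u)^2du
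 +(1-\tau)^2\int_0^1\BB_2^0(u)^2du\Big\}^{1/2},\qquad
 \mathcal T_\tau=\frac Z{H_\tau}.
\]
For $\alpha_0\in(0,1)$, write $q_{1-\alpha_0}(\tau)$ for the
$(1-\alpha_0)$-quantile of $\mathcal T_\tau$.

\begin{theo}[Joint limit at the smoothed center]\label{theo:joint}
Let Assumptions~\ref{ass} hold with $M>0$, and suppose that the measures
$\nu_{c_i\beta_n,d}$, $i=1,\dots,p$, have a common weak limit $\nu$. Then, for
some $\sigma>0$,
\[
 \Big(\sqrt n\{\LL_{\beta_n}(\hd)-\LL_{\beta_n}(d)\},\ \hV^{1/2}\Big)
 \cond\frac{\sigma}{\sqrt{\tau_0(1-\tau_0)}}\,(Z,H_{\tau_0}).
\]
The same statement holds along any subsequence.
\end{theo}

It remains to find the common limit $\nu$ and to replace $\LL_{\beta_n}(d)$ by
$M$. Both tasks are deterministic, and one computation settles them.

\subsection{One bias expansion for both geometries}

Let $M>0$. The gap function and the near-extremal sets are
\[
 g=M-\bar d\ge0,\qquad N_u=\{z\in K:g(z)\le u\},\quad u\ge0.
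\]
We use the following property of these sets.
\begin{enumerate}[label=\textnormal{(V)},leftmargin=3.2em]
\item There are $C>0$, $\rho\ge0$, $\kappa>0$ and a probability measure $\nu$
on $K$ such that, as $u\downarrow0$,
\[
 \lambda(N_u)=Cu^\rho+O(u^{\rho+\kappa})
\]
and the uniform distribution on $N_u$ converges weakly to $\nu$.
\end{enumerate}

\begin{theo}[Bias and limiting Gibbs measure]\label{theo:volume}
Under \textnormal{(V)}, as $\beta\to\infty$, the measures $\nu_{\beta,d}$
converge weakly to $\nu$, and
\begin{equation}\label{eq:bias}
 \Psi_\beta(d)=M+\frac{\log\{C\,\Gamma(1+\rho)\}-\rho\log\beta}{\beta}
 +O(\beta^{-1-\kappa}).
\end{equation}
\end{theo}

Write $\mathcal E(d)=\{t\in[0,1]:|d(t)|=M\}$, and let $F(u)$ be the Lebesgue
measure of $\{t\in[0,1]:M-|d(t)|\le u\}$. The two geometries of interest are
the following.
\begin{itemize}[leftmargin=3.2em]
\item[(I)] \emph{Isolated extrema.} $d\in C^4([0,1])$, the set $\mathcal E(d)$
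is a finite subset of $(0,1)$, and $d''\ne0$ on $\mathcal E(d)$.
\item[(P)] \emph{Plateau.} $m:=F(0)>0$, and $F(u)=m+O(u^\alpha)$ as
$u\downarrow0$ for some $\alpha>0$.
\end{itemize}
Condition (I) is the hypothesis of Theorem~2.4 of \citet{bastian}. Condition
(P) is weaker than that of his Theorem~2.5, where $\{F(u)-m\}/u^\alpha$ must
have a finite positive limit.

\begin{lemma}[Near-extremal sets]\label{lem:sets}
Let $M>0$. Then \textnormal{(I)} implies \textnormal{(V)} with
$(\rho,\kappa)=(1/2,1)$, and \textnormal{(P)} implies \textnormal{(V)} with
$(\rho,\kappa)=(0,\alpha)$.
\end{lemma}

\subsection{Cancelling the bias}

Suppose now that, in addition to $\sum_ia_i=1$,
\begin{equation}\label{eq:weights}
 \sum_i\frac{a_i}{c_i}=0,\qquad\sum_i\frac{a_i\log c_i}{c_i}=0.
\end{equation}
\citet{bastian} uses a particular solution with $p=3$, for which $T_n$ is his
statistic $T_{n,2}^{SN}$. Any solution will do here.

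\begin{theo}[Exactness of the bias-corrected test; \citealp{bastian}]
\label{theo:main}
Let Assumptions~\ref{ass} and \eqref{eq:weights} hold. If $M>0$, assume also
that either
\begin{itemize}
\item[\textnormal{(1)}] \textnormal{(I)} holds and
$\sqrt n\,\beta_n^{-2}\to0$, or
\item[\textnormal{(2)}] \textnormal{(P)} holds and
$\sqrt n\,\beta_n^{-(1+\alpha)}\to0$.
\end{itemize}
In both cases $T_n(M)\cond\mathcal T_{\tau_0}$. Moreover, for every $M\ge0$,
\[
 \lim_{n\to\infty}\Pr\big(T_n(\Delta)>q_{1-\alpha_0}(\htau)\big)=
 \begin{cases}0,&M<\Delta,\\ \alpha_0,&M=\Delta,\\ 1,&M>\Delta.\end{cases}
\]
\end{theo}

\begin{rem}[On other geometries, the zero process and a single level]
\label{rem}\leavevmode
\begin{itemize}
\item[(1)] The proof uses conditions (1) and (2) only to obtain (V) with
$\sqrt n\,\beta_n^{-1-\kappa}\to0$. The theorem therefore holds for every
contrast with this property.

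\item[(2)] The process $\BB\equiv0$ cannot be admitted when $M=0$. Take
$\mu_1=\mu_2=0$ and the stationary errors $\epsilon_i(t)=(-1)^i\xi$, where
$\xi=\pm2\Delta$ with equal probability. Then $\UU_n\to0$, and (A2) and (A4)
are vacuous. Let $n$ be odd. The function $S(k)-(k/n)S(n)$ equals
$-\xi(1-k/n)$ for odd $k$ and $\xi k/n$ for even $k$. Hence $\hk\in\{1,n-1\}$
and $\hd\equiv\pm2\Delta$, so that $\LL_{\beta_n}(\hd)\to2\Delta$. All bridges
have norm at most $4\Delta$, so $\hV\le(4A\Delta)^2n/(n-1)$. Thus
$T_n(\Delta)\to+\infty$ along odd $n$, and the rejection probability tends to
one along this subsequence although there is no change.

\item[(3)] For $p=1$ no condition on the geometry is needed at the smoothed
center. Since $K$ is compact, every subsequence of $\nu_{\beta_n,d}$ has a
weakly convergent further subsequence. Theorem~\ref{theo:joint} applies along
it, and $\sigma$ cancels in the ratio. So under Assumptions~\ref{ass},
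$T_n(\Psi_{\beta_n}(d))\cond\mathcal T_{\tau_0}$ and $\Pr(\hV>0)\to1$ for every
$d\ne0$. This recovers Theorem~2.2 of \citet{bastian}.
\end{itemize}
\end{rem}

Since the test is unchanged, we refer to \citet{bastian} for its finite sample
behavior and its local power.

\section{Appendix}

Besides the portmanteau, continuous mapping and Slutsky theorems, we use
Skorokhod's representation \citep[Theorem~6.7]{billingsley}: if
$\zeta_n\cond\zeta$ in a separable metric space, then there are
$\zeta_n'\overset d=\zeta_n$ and $\zeta'\overset d=\zeta$ on one probability
space with $\zeta_n'\to\zeta'$ almost surely.

\subsection{Proof of Theorem \ref{theo:joint}}

Put $\theta_n=\hk/n$ and center the data according to the estimated break:
\[
 \epsilon_i^*=X_i-\mu_1\quad(i\le\hk),\qquad
 \epsilon_i^*=X_i-\mu_2\quad(i>\hk).
\]
Define $\YY_n$ like $\UU_n$, with $\epsilon_i^*$ in place of $\epsilon_i$. For
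$\theta\in(0,1)$, a continuous path $y$ and $r\in[0,1]$, let
\begin{align*}
 J(\theta,y)&=\frac{y(\theta)}\theta-\frac{y(1)-y(\theta)}{1-\theta},\\
 R(\theta,y,r)&=y(r)-\frac{\min(r,\theta)}\theta\,y(\theta)
 -\frac{(r-\theta)_+}{1-\theta}\{y(1)-y(\theta)\}.
\end{align*}
For $y(0)=0$, these are the difference of the slopes of the chords of $y$ over
$[0,\theta]$ and $[\theta,1]$, and the deviation of $y$ from these chords.
Both maps are jointly continuous and linear in $y$, and
$\norm{R(\theta,y,r)}\le4\sup_v\norm{y(v)}$.

\begin{lemma}[Exact representation]\label{lem:exact}
For every $M\ge0$,
\begin{gather}
 \sup_r\norm{\YY_n(r)-\UU_n(r)}\le M|\hk-k_0|/\sqrt n,\label{eq:close}\\
 \hd=d+n^{-1/2}J(\theta_n,\YY_n),\label{eq:d}\\
 \hV=\frac1{\theta_n(1-\theta_n)}\int_0^1
 \Big\{D\LL_{\beta_n,\hd}\big(R(\theta_n,\YY_n,\floor{nr}/n)\big)\Big\}^2dr.
 \label{eq:V}
\end{gather}
\end{lemma}

\begin{proof}
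The difference $\epsilon_i^*-\epsilon_i$ is $\pm d$ for $|\hk-k_0|$ indices
and zero otherwise, which gives \eqref{eq:close}. Substitute
$X_i=\mu_1+\epsilon_i^*$ for $i\le\hk$ and $X_i=\mu_2+\epsilon_i^*$ for
$i>\hk$. In $\hd$ this gives \eqref{eq:d}. In the bridges the means cancel,
leaving
\[
 B_q^L=\sqrt n\,R(\theta_n,\YY_n,q/n),\qquad
 B_q^R=-\sqrt n\,R(\theta_n,\YY_n,(q-1)/n).
\]
Since $R(\theta_n,\YY_n,\cdot)$ vanishes at $0$ and $\theta_n$, the two sums
in $\hV$ merge into one sum over the points $0,1/n,\dots,(n-1)/n$. This is
\eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:joint}]
Put $\ell(h)=\int\bar h\,d\nu$. For deterministic sequences in $\Cspace$ we
claim that
\begin{equation}\label{eq:key}
 \norm{f_n-d}=O(n^{-1/2}),\quad h_n\to h
 \quad\Longrightarrow\quad D\LL_{\beta_n,f_n}(h_n)\to\ell(h).
\end{equation}
Indeed, the density
\[
 \frac{d\nu_{\beta,f}}{d\nu_{\beta,d}}
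 =\frac{e^{\beta(\bar f-\bar d)}}{\int e^{\beta(\bar f-\bar d)}\,d\nu_{\beta,d}}
\]
lies between $e^{-2\beta\norm{f-d}}$ and $e^{2\beta\norm{f-d}}$. For $f=f_n$
and $\beta=c_i\beta_n$ it tends uniformly to one by (A3). So
$\nu_{c_i\beta_n,f_n}\to\nu$ weakly, and since $\bar h_n\to\bar h$ uniformly,
$D\Psi_{c_i\beta_n,f_n}(h_n)\to\ell(h)$. As $\sum_ia_i=1$, this proves
\eqref{eq:key}.

By (A1), (A2) and \eqref{eq:close}, we have
$(\theta_n,\YY_n)\cond(\tau_0,\BB)$. By \eqref{eq:d} and \eqref{eq:V}, for
each $n$ the pair in the theorem is a fixed continuous function of
$(\theta_n,\YY_n)$. By Skorokhod's representation we may therefore assume that
$(\theta_n,\YY_n)\to(\tau_0,\BB)$ almost surely, and argue at an outcome where
this convergence holds.

There $J_n:=J(\theta_n,\YY_n)\to J(\tau_0,\BB)$, so
$\norm{\hd-d}=O(n^{-1/2})$. By the mean value theorem there is a point $f_n$
on the segment from $d$ to $\hd$ with
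\[
 \sqrt n\{\LL_{\beta_n}(\hd)-\LL_{\beta_n}(d)\}=D\LL_{\beta_n,f_n}(J_n),
\]
and by \eqref{eq:key} this tends to $\ell(J(\tau_0,\BB))$. Again by
\eqref{eq:key}, the integrand in \eqref{eq:V} tends to
$\ell(R(\tau_0,\BB,r))^2$ for each $r$. It is bounded uniformly in $n$ and $r$
by \eqref{eq:bound}, so
\[
 \hV\to\frac1{\tau_0(1-\tau_0)}\int_0^1\ell(R(\tau_0,\BB,r))^2\,dr.
\]

It remains to identify the law of these limits. Since $c_1=1$, we have
$D\Psi_{\beta_n,d}(\BB(1))\to\ell(\BB(1))$, with $\norm{\BB(1)}$ as a square
integrable bound. Dominated convergence and (A4) give
$\sigma^2:=\E\{\ell(\BB(1))^2\}>0$. Hence $\ell(\BB(\cdot))=\sigma W$ for a
standard real Brownian motion $W$, and by linearity
\[
 \ell(J(\tau_0,\BB))=\sigma J(\tau_0,W),\qquad
 \ell(R(\tau_0,\BB,r))=\sigma R(\tau_0,W,r).
\]
The variable $J(\tau_0,W)$ is centered normal with variance
$1/\{\tau_0(1-\tau_0)\}$, and it depends only on the increments $W(\tau_0)$
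and $W(1)-W(\tau_0)$. The process $R(\tau_0,W,\cdot)$ consists of the Brownian
bridges of $W$ over $[0,\tau_0]$ and $[\tau_0,1]$, which are independent of
each other and of these increments. By Brownian scaling,
$\int_0^1R(\tau_0,W,r)^2dr$ has the law of $H_{\tau_0}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:volume}}

\begin{proof}
Since $e^{-\beta g}=\int_0^\infty1\{g\le v/\beta\}e^{-v}dv$, Fubini's theorem
gives, for continuous $\varphi$ on $K$,
\begin{equation}\label{eq:layer}
 \beta^\rho\int_K\varphi\,e^{-\beta g}\,d\lambda
 =\int_0^\infty\Big(\beta^\rho\int_{N_{v/\beta}}\varphi\,d\lambda\Big)e^{-v}\,dv.
\end{equation}
By (V) and $\lambda(N_u)\le2$, there is a constant $C'$ such that, for
\emph{all} $u>0$,
\[
 \lambda(N_u)\le C'u^\rho,\qquad|\lambda(N_u)-Cu^\rho|\le C'u^{\rho+\kappa}.
\]
By (V), the bracket in \eqref{eq:layer} tends to $Cv^\rho\int\varphi\,d\nu$
for each $v>0$. By the first bound, its modulus is at most
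$C'\norm\varphi v^\rho$. So \eqref{eq:layer} tends to
$C\,\Gamma(1+\rho)\int\varphi\,d\nu$. For $\varphi=1$ the second bound
supplies a rate:
\begin{equation}\label{eq:mass}
 \beta^\rho\int_Ke^{-\beta g}\,d\lambda=C\,\Gamma(1+\rho)+O(\beta^{-\kappa}).
\end{equation}
The quotient of \eqref{eq:layer} and \eqref{eq:mass} is
$\int\varphi\,d\nu_{\beta,d}$, which thus tends to $\int\varphi\,d\nu$. Since
$\Psi_\beta(d)=M+\beta^{-1}\log\int_Ke^{-\beta g}d\lambda$, taking logarithms
in \eqref{eq:mass} gives \eqref{eq:bias}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sets}}

\begin{proof}
Assume (P). For $u<M$, a point $(t,s)$ lies in $N_u$ exactly when
$M-|d(t)|\le u$ and $s=\operatorname{sgn}d(t)$. Hence
$\lambda(N_u)=F(u)=m+O(u^\alpha)$. As $N_0\subset N_u$ and $\lambda(N_0)=m>0$,
the uniform distribution on $N_u$ converges to that on $N_0$.

Assume (I). Then $N_0$ consists of finitely many points $(t_j,s_j)$. By
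compactness, $N_u$ lies in any given neighborhood of $N_0$ once $u$ is small.
With $\omega_j=|d''(t_j)|>0$ and a suitable constant $b_j$, Taylor's formula
reads
\[
 g(t_j+x,s_j)=\tfrac12\omega_jx^2\{1+2b_jx+O(x^2)\}.
\]
This function is strictly convex near $x=0$. So for small $u>0$ the part of
$N_u$ near $(t_j,s_j)$ is an interval $[t_j+x_-,t_j+x_+]\times\{s_j\}$, where
$x_-<0<x_+$ solve $g(t_j+x_\pm,s_j)=u$ and tend to zero with $u$. Put
$\delta=(2u/\omega_j)^{1/2}$ and take square roots:
\[
 \pm\delta=x_\pm+b_jx_\pm^2+O(|x_\pm|^3).
\]
This gives $x_\pm=\pm\delta+O(\delta^2)$ and, on substituting back,
\[
 x_\pm=\pm\delta-b_j\delta^2+O(\delta^3).
\]
Both endpoints carry the same shift $-b_j\delta^2$, so the interval has length
\[
 2\delta+O(\delta^3)=(8/\omega_j)^{1/2}u^{1/2}+O(u^{3/2}).
\]
Summing over $j$ gives the volume estimate in (V) with
$C=\sum_j(8/\omega_j)^{1/2}$. Each interval shrinks to its point $(t_j,s_j)$,
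so the uniform distribution on $N_u$ converges weakly to the measure with mass
$(8/\omega_j)^{1/2}/C$ at $(t_j,s_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}
\emph{The case $M>0$.} By Lemma~\ref{lem:sets}, condition (V) holds with
$\sqrt n\,\beta_n^{-1-\kappa}\to0$. Evaluate \eqref{eq:bias} at
$\beta=c_i\beta_n$ and sum with the weights $a_i$. The middle terms cancel by
\eqref{eq:weights}, so
\[
 \LL_{\beta_n}(d)=M+O(\beta_n^{-1-\kappa})=M+o(n^{-1/2}).
\]
By Theorem~\ref{theo:volume}, all the measures $\nu_{c_i\beta_n,d}$ converge
weakly to $\nu$. Theorem~\ref{theo:joint} therefore applies. Since
$H_{\tau_0}>0$ almost surely, it gives $T_n(M)\cond\mathcal T_{\tau_0}$. It
also gives $\LL_{\beta_n}(\hd)=M+o_p(1)$ and $\hV=O_p(1)$. Hence $T_n(\Delta)$
tends in probability to $+\infty$ if $M>\Delta$ and to $-\infty$ if
$M<\Delta$.

\emph{The case $M=0$.} Now $\YY_n=\UU_n$, and $\htau$ maximizes
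$Q_n(r)=\norm{\UU_n(r)-r\UU_n(1)}$ over $[1/n,1-1/n]$, so
$Q_n(\htau)\ge Q_n(1/2)$. By (A1), $Q_n\cond Q$ in $\Cspace$, where
$Q(r)=\norm{\BB(r)-r\BB(1)}$. For $0<b<1/2$, the portmanteau theorem for closed
sets yields
\[
 \limsup_n\Pr\big(\htau\notin(b,1-b)\big)
 \le\Pr\Big(\max_{r\notin(b,1-b)}Q(r)\ge Q(1/2)\Big).
\]
The function $Q$ is continuous and vanishes at $0$ and $1$. The variable
$Q(1/2)$ has the law of $\norm{\BB(1)}/2$. It is almost surely positive,
because $\BB\not\equiv0$ makes $\BB(1)(t)$ a nondegenerate normal variable for
some $t$. So the right side tends to zero as $b\downarrow0$. Since
$|\theta_n-\htau|\le1/n$, it follows that $1/\{\theta_n(1-\theta_n)\}=O_p(1)$.

Now \eqref{eq:d}, \eqref{eq:V} and \eqref{eq:bound} give
$\norm{\hd}=O_p(n^{-1/2})$ and $\hV=O_p(1)$. Also
$\LL_\beta(0)=\beta^{-1}(\log2)\sum_ia_i/c_i=0$, so \eqref{eq:bound} and the
mean value theorem give $|\LL_{\beta_n}(\hd)|\le A\norm{\hd}=o_p(1)$. Hence
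$T_n(\Delta)\to-\infty$ in probability.

\emph{Rejection probabilities.} With $\Phi$ the standard normal distribution
function, let
\[
 G(x,\tau)=\Pr(\mathcal T_\tau\le x)=\E\,\Phi(xH_\tau).
\]
Almost surely, $\tau\mapsto H_\tau$ is positive and continuous on $[0,1]$. So
$G$ is strictly increasing in $x$ and, by bounded convergence, continuous on
the compact set $[-\infty,\infty]\times[0,1]$. The test therefore rejects
exactly when $G_n:=G(T_n(\Delta),\htau)>1-\alpha_0$. By uniform continuity,
$G_n$ tends in probability to $0$ if $M<\Delta$ and to $1$ if $M>\Delta$. If
$M=\Delta$, then $\htau\to\tau_0$ in probability by (A2), so
$G_n\cond G(\mathcal T_{\tau_0},\tau_0)$, which is uniform on $[0,1]$. The
three limits follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bastian(2026)]{bastian}
Bastian, P. (2026). Selfnormalization for relevant inference with
supremum-type statistics. arXiv:2607.27818.

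\bibitem[Billingsley(1999)]{billingsley}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd
edition. Wiley, New York.

\bibitem[C\'arcamo et~al.(2020)]{ccr}
C\'arcamo, J., Cuevas, A., and Rodr\'iguez, L.-A. (2020). Directional
differentiability for supremum-type functionals: statistical applications.
\emph{Bernoulli}, 26:2143--2175.

\bibitem[Dette et~al.(2020a)]{dka}
Dette, H., Kokot, K., and Aue, A. (2020a). Functional data analysis in the
Banach space of continuous functions. \emph{Annals of Statistics},
48:1168--1192.

\bibitem[Dette et~al.(2020b)]{dkv}
Dette, H., Kokot, K., and Volgushev, S. (2020b). Testing relevant hypotheses
in functional time series via self-normalization. \emph{Journal of the Royal
Statistical Society, Series B}, 82:629--660.

\bibitem[Fulks and Sather(1961)]{fs}
Fulks, W. and Sather, J.~O. (1961). Asymptotics II: Laplace's method for
multiple integrals. \emph{Pacific Journal of Mathematics}, 11:185--192.

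\bibitem[Gill(1989)]{gill}
Gill, R.~D. (1989). Non- and semi-parametric maximum likelihood estimators and
the von Mises method (Part 1). \emph{Scandinavian Journal of Statistics},
16:97--128.

\bibitem[Hwang(1980)]{hwang}
Hwang, C.-R. (1980). Laplace's method revisited: weak convergence of
probability measures. \emph{Annals of Probability}, 8:1177--1182.

\bibitem[Kirwin(2008)]{kirwin}
Kirwin, W.~D. (2008). Higher asymptotics of Laplace's approximation.
arXiv:0810.1700.

\bibitem[Lobato(2001)]{lobato}
Lobato, I.~N. (2001). Testing that a dependent process is uncorrelated.
\emph{Journal of the American Statistical Association}, 96:1066--1076.

\bibitem[Schucany and Sommers(1977)]{ss}
Schucany, W.~R. and Sommers, J.~P. (1977). Improvement of kernel type density
estimators. \emph{Journal of the American Statistical Association},
72:420--423.

\bibitem[Shao(2010)]{shao}
Shao, X. (2010). A self-normalized approach to confidence interval
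construction in time series. \emph{Journal of the Royal Statistical Society,
Series B}, 72:343--366.

\bibitem[Shao and Zhang(2010)]{shaozhang}
Shao, X. and Zhang, X. (2010). Testing for change points in time series.
\emph{Journal of the American Statistical Association}, 105:1228--1240.

\bibitem[Whitehouse et~al.(2025)]{wcas}
Whitehouse, J., Chen, Q., Austern, M., and Syrgkanis, V. (2025). Inference on
optimal policy values and other irregular functionals via softmax smoothing.
arXiv:2507.11780.

\bibitem[Zhang and Shao(2026)]{zhangshao}
Zhang, Y. and Shao, X. (2026). Hypothesis testing for a functional parameter
via self-normalization. arXiv:2606.00887.

\end{thebibliography}
\end{document}
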